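\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{question}{Question}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\bp{\mathbf B_+}
\newcommand\oklim{\Delta^{\lim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Local numerical equivalence from a single Okounkov body}
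\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Park and Won showed that the Okounkov bodies of a big divisor, for all flags centered at a point, determine its local numerical equivalence class. We prove that in dimension at least three one suitably chosen flag already determines the positive part of a given big $\R$-divisor. The same flag determines the local numerical equivalence class if the negative part misses the point, and $\max\{2,r\}$ flags do so if $r$ of its components pass through the point. In dimension at least five, one flag works for all ample classes simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The construction of Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK} turns divisors into convex bodies. Let $X$ be a smooth projective variety of dimension $n\geq 2$ and Picard number $\rho$. The input is an \emph{admissible flag}
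$$
Y_\bullet: X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{x\},
$$
that is, a chain of irreducible subvarieties, smooth at $x$, with $\dim Y_i=n-i$. The output is, for every big divisor $D$, the \emph{Okounkov body} $\Delta_{Y_\bullet}(D)\subseteq\R^n$. One may also take the flag on a smooth projective birational model $f\colon\widetilde X\to X$, and we then write $\Delta_{Y_\bullet}(D)$ for the body of $f^*D$. Such a flag is \emph{centered at $x$} if $f(Y_n)=\{x\}$, \emph{proper} if $\dim f(Y_i)=n-i$ for all $i$, and \emph{infinitesimal} if $f(Y_1)$ is a point.

Jow \cite{Jow} proved that the bodies of $D$ for all flags determine the numerical class of $D$. The local version of this theorem involves the following notion.

\begin{definition}[\cite{Roe,CPW}]
Let $D=P(D)+N(D)$ be the divisorial Zariski decomposition, and let $N_x(D)$ be the part of $N(D)$ whose components contain $x$. Two pseudoeffective divisors are \emph{numerically equivalent near $x$}, written $D\equiv_xD'$, if $P(D)\equiv P(D')$ and $N_x(D)=N_x(D')$.
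\end{definition}

The main theorem of Choi--Park--Won \cite{CPW} says that big divisors satisfy $D\equiv_xD'$ if and only if their bodies agree for all flags centered at $x$, and that it is enough to test all proper flags, or all infinitesimal ones. The surface case is due to Ro\'e \cite{Roe}, and the statement for proper flags was found independently in \cite{BMMS}. Each of these criteria involves infinitely many bodies. The proofs read off one intersection number of $P(D)$ at a time, so they use at least $\rho$ flags.

\begin{question}
How many Okounkov bodies are needed to recognize a big divisor up to numerical equivalence near $x$?
\end{question}

Our main result is that, from dimension three on, the positive part requires only one, whatever the Picard number.

\begin{theoremalpha}\label{main1}
Let $D$ be a big divisor on a smooth projective variety $X$ of dimension $n\geq3$, and let $x\in X$ be any point. There is an admissible flag $Y_\bullet$ on $X$ centered at $x$ such that, for every big divisor $D'$, the following are equivalent:
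\begin{enumerate}
\item $P(D')\equiv P(D)$.
\item $\Delta_{Y_\bullet}(D')$ is a translate of $\Delta_{Y_\bullet}(D)$.
\end{enumerate}
Moreover, if $K$ is the union of a finite set of big classes and a compact subset of the interior of the movable cone, then one flag works for all $D\in K$.
\end{theoremalpha}

When the equivalence holds for every big $D'$, we say that $Y_\bullet$ \emph{detects} $D$. For an ample $\Q$-divisor $D$, a flag cut out by members of $|mD|$ separates $D$ from the other ample classes, by the equality case of the Khovanskii--Teissier inequality. This argument does not extend to irrational classes or to open sets of classes. Note also that $x$ may lie in the base locus of $D$.

The negative part only translates the body, so it can require additional flags.

\begin{corollaryalpha}\label{main2}
Let $X$, $D$, $x$ be as in Theorem \ref{main1}, and let $r$ be the number of components of $N_x(D)$. There is a set $\mathcal F$ of proper flags centered at $x$, with one element if $r=0$ and $\max\{2,r\}$ elements otherwise, such that for every big divisor $D'$ the following are equivalent:
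\begin{enumerate}
\item $D'\equiv_xD$.
\item $\Delta_{Y_\bullet}(D')=\Delta_{Y_\bullet}(D)$ for all $Y_\bullet\in\mathcal F$.
\end{enumerate}
\end{corollaryalpha}

In general $r-1$ flags of any kind are not enough (Example \ref{ex-r}), so this count is optimal for every $r\neq1$.

One would like the flag to be independent of $D$. In higher dimensions a second construction achieves this on the whole ample cone.

\begin{theoremalpha}\label{main3}
Let $X$ be a smooth projective variety of dimension $n\geq5$, and let $x\in X$. There is an admissible flag on $X$ centered at $x$ which detects every ample divisor. In particular, $D\mapsto\Delta_{Y_\bullet}(D)$ is injective on the ample cone.
\end{theoremalpha}

We do not know whether, for $n\geq3$, one flag can detect all big divisors. What we prove in that generality is that $\rho$ flags fixed in advance suffice, in every dimension and even for pseudoeffective divisors (Theorem \ref{main4}). On surfaces, $\rho$ proper flags may be necessary even for a single ample class (Example \ref{ex-surface}). Thus the hypothesis $n\geq3$ in Theorem \ref{main1} cannot be dropped.

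\medskip

The idea of reading an intersection number from an edge of the body is Jow's \cite{Jow}, and blowing up $x$ in order to use it at an arbitrary point is taken from \cite{CPW}. Theorem \ref{main4} is a modest refinement of those arguments; for surfaces see \cite[Lemma 10]{Roe} and Pokora \cite[Section 3]{Pok}. Wilms \cite{Wil} used one flag to embed two-dimensional spaces of divisor classes linearly into the space generated by convex bodies. Configurations of negative curves were used in \cite{MNR,Yu} to produce Okounkov polygons with many vertices.

For Theorem \ref{main1} we use the third dimension to build a surface $Y_{n-2}$ that carries negative curves of prescribed classes. They affect the body at widely separated scales, so that $\rho$ parallel chords approximate $\rho$ intersection numbers of $P(D)$. Convexity and one exactly known edge turn these approximations into an equality. For Theorem \ref{main3} we give $Y_{n-4}$ toric singularities along $\rho$ curves.

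\medskip

Section \ref{sec2} collects facts on positive parts, and Section \ref{sec3} constructs the two flags. Section \ref{sec4} proves the results above. Section \ref{sec5} treats pseudoeffective divisors, and shows that the infinitesimal criterion stated for them in \cite{CPW} fails.

The ground field is $\mathbb C$. Divisors have real coefficients unless their sections are taken, and we fix a norm $\|\cdot\|$ on $N^1(X)_\R$.

\section{Positive parts and generic curves}\label{sec2}

For a big divisor $D$ and a prime divisor $G$, put $\sigma_G(D)=\inf\{\ord_GD'\mid D\equiv D'\geq0\}$. For pseudoeffective $D$, take the limit of $\sigma_G(D+\eps A)$ as $\eps\to0+$, with $A$ ample. Then $N(D)=\sum_G\sigma_G(D)G$. We use the following facts from \cite[Chapter III]{Nak}.

Each $\sigma_G$ is convex, and does not increase when a nef class is added. The closed movable cone is the locus $N=0$, and it contains $P(D)$. We have $P(D-F)=P(D)$ for $0\leq F\leq N(D)$, and $N(D+\eps A)\to N(D)$ for $A$ nef. If $f$ is a birational morphism from a smooth projective variety, then $N(f^*D)-f^*N(D)$ is effective and exceptional. For a big $\Q$-divisor $D$, the fixed part of $|mD|$ divided by $m$ tends to $N(D)$ for large and divisible $m$.

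Let $\pi\colon\widehat X\to X$ be the blow-up of $x$, with exceptional divisor $E$, and put $\sigma_x(D)=\sigma_E(\pi^*D)$. With $P=P(D)$, these facts give
\begin{equation}\label{eq-blowup}
P(\pi^*D)=\pi^*P-\sigma_x(P)E.
\end{equation}

We write $\bp(D)$ for the augmented base locus. By \cite[Section 1]{ELMNP1}, it is a numerical invariant, $\bp(D')\subseteq\bp(D)$ for $D'$ near $D$, and every such locus is that of a rational class. In particular there are only countably many of them. For big $D$ and small $\eps>0$ we get
\begin{equation}\label{eq-supp}
\Supp N(D)\subseteq\bp\big(P(D)+\eps N(D)\big)\subseteq\bp(P(D)).
\end{equation}

\begin{definition}
A smooth irreducible curve $\Gamma\subseteq X$, with strict transform $\widehat\Gamma\subseteq\widehat X$, is \emph{generic} if neither $\Gamma$ nor $\widehat\Gamma$ lies in the augmented base locus of a big class, and $\widehat\Gamma$ misses every augmented base locus of codimension at least two.
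\end{definition}

The members through $x$ of a very ample system $|A|$ give the base point free system $|\pi^*A-E|$. Hence a very general complete intersection curve of very ample divisors is generic, even if some or all of the divisors are required to contain $x$. Recall also that, for $H$ ample, $D\mapsto D\cdot H^{n-2}$ is an isomorphism $N^1(X)_\R\to N_1(X)_\R$ by the Hodge index theorem.

\begin{lemma}[{cf. \cite{Jow}, \cite[Lemma 4.4]{CPW}}]\label{lem-vol}
If $\Gamma$ is generic, $D$ is big and $P=P(D)$, then the restricted volume is
$$
\vol_{X|\Gamma}(D)=P(\pi^*D)\cdot\widehat\Gamma=P\cdot\Gamma-\sigma_x(P)\mult_x\Gamma.
$$
\end{lemma}

\begin{proof}
Put $\widehat P=P(\pi^*D)$. Pulling back and removing the negative part do not change the restricted volume, so it equals $\vol_{\widehat X|\widehat\Gamma}(\widehat P)$. For $A$ ample, $\bp(\widehat P+\eps A)$ has codimension at least two, so it misses $\widehat\Gamma$. Hence $\vol_{\widehat X|\widehat\Gamma}(\widehat P+\eps A)=(\widehat P+\eps A)\cdot\widehat\Gamma$ by \cite[Theorem B]{ELMNP2}. Now let $\eps\to0$, using the continuity of restricted volumes \cite[Theorem 5.2]{ELMNP2}, and apply \eqref{eq-blowup}.
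\end{proof}

\section{Okounkov bodies and two admissible flags}\label{sec3}

Given an admissible flag, choose local coordinates at its center with $Y_i=\{z_1=\cdots=z_i=0\}$. The valuation $\nu=(\nu_1,\dots,\nu_n)$ sends a function to the lexicographically smallest exponent in its Taylor series. It extends linearly to effective divisors. For big $D$, the body $\Delta(D)=\Delta_{Y_\bullet}(D)$ is the closure of $\{\nu(D')\mid D\equiv D'\geq0\}$.

By \cite{LM}, these bodies are the fibers of a closed convex cone in $\R^n\times N^1(X)_\R$, and $\vol(D)=n!\vol_{\R^n}\Delta(D)$. Every effective divisor in the class of $D$ contains $N(D)$. Therefore, for a flag on any model,
\begin{equation}\label{eq-translate}
\Delta(D)=\Delta(P(D))+\nu(N(D)).
\end{equation}
For $y\in\R^k$ we write $\Delta(D)_y\subseteq\R^{n-k}$ for the fiber over $y$ of the projection to the first $k$ coordinates.

The next lemma is \cite[Theorem 3.6]{CPW2}. Our flags have singular members, so we include a proof. It differentiates sections, in the spirit of \cite{EKL}.

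\begin{lemma}\label{lem-slice}
Let $Y_\bullet$ be a flag on $X$ and $D$ a big divisor with $Y_k\not\subseteq\bp(D)$. Then the points $\nu(D')$ with $D\equiv D'\geq0$ and $Y_k\not\subseteq\Supp D'$ are dense in $\Delta(D)\cap(\{0\}^k\times\R^{n-k})$.
\end{lemma}

\begin{proof}
We may assume $x\notin\Supp D$. A point $a$ of this face is a limit of points $\nu(s)/m$, where $s$ is a rational function with $\divi s+mD\geq0$. Take an effective integral divisor $G_0$ missing $x$ that bounds the poles of the derivations $\partial_i=\partial/\partial z_i$ and contains $\Supp D$. Put $G=2G_0$.

If $\nu(s)=\alpha$, then $s'=\partial_1^{\alpha_1}\cdots\partial_k^{\alpha_k}s$ satisfies
$$
\nu(s')=(0,\dots,0,\alpha_{k+1},\dots,\alpha_n),\qquad \divi s'+mD+(\alpha_1+\cdots+\alpha_k)G\geq0.
$$
So $a=\lim\nu(D_j)$ with $D_j\equiv D+\eps_jG$ effective, $Y_k\not\subseteq\Supp D_j$ and $\eps_j\to0$.

Write $D\equiv A+F$ with $A$ ample, $F\geq0$ and $Y_k\not\subseteq\Supp F$. Fix $\delta>0$. For large $j$, add to $D_j+\delta F$ an effective divisor missing $x$ in the ample class $\delta A-\eps_jG$. The sum has class $(1+\delta)D$. Thus $(a+\delta\nu(F))/(1+\delta)$ is a limit of points of the required kind, and we let $\delta\to0$.
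\end{proof}

\begin{lemma}\label{lem-edge}
Let $Y_\bullet$ be a flag on $X$ centered at $x$ such that $C=Y_{n-1}$ is generic. Let $D,D'$ be big, with positive parts $P,P'$.
\begin{enumerate}
\item $\Delta(D)$ meets the last coordinate axis in a segment of length $P\cdot C-\sigma_x(P)$.
\item If $\Delta(D')=\Delta(D)+a$, then $a$ lies on the last axis and $(P'-P)\cdot C=\sigma_x(P')-\sigma_x(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-slice} and \cite[(2.7)]{LM}, the segment has length $\vol_{X|C}(D)$, so (1) follows from Lemma \ref{lem-vol}. Each of the first $n-1$ coordinates has minimum $0$ on both bodies, which gives (2).
\end{proof}

We now build the flag for Theorem \ref{main1}. The recursion below imitates MacLane's key polynomials \cite{Mac}.

\begin{construction}\label{con1}
Let $n\geq3$. Fix a very ample $H$, and ample Cartier divisors $L_1,\dots,L_\rho$ forming a basis of $N^1(X)_\R$ in which $H$ has positive coordinates. Put $L_0=A_0=H$. After replacing the $L_j$ by multiples, each $A_j=L_j-L_{j-1}$ is very ample. Set $\gamma_j=L_j\cdot H^{n-2}$. For an integer $k\geq2$ define
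$$
e_1=k,\qquad e_{j+1}=e_j^4,\qquad d=e_{\rho+1},\qquad t_j=e_j^2/d\quad(1\leq j\leq\rho).
$$

Cut out $Y_1,\dots,Y_{n-3}$ by very general members of $|H|$ through $x$. Let $T=\{\theta=0\}$ be one more such section of the smooth threefold $Y_{n-3}$. Choose very general $g_i\in H^0(X,dA_i)$ for $0\leq i\leq\rho$, subject to $g_0(x)=0$. The curves $\Gamma_i=T\cap\{g_i=0\}$ are generic and have simple normal crossings on $T$, and only $C=\Gamma_0$ contains $x$. With general $h_j\in H^0(X,dL_j-e_jH)$, put
$$
Q_0=g_0,\qquad Q_j=g_jQ_{j-1}+\theta^{e_j}h_j\quad(1\leq j\leq\rho).
$$
Complete the flag by $Y_{n-2}=S=Y_{n-3}\cap\{Q_\rho=0\}$, $Y_{n-1}=C$ and $Y_n=\{x\}$. The cycle $\Theta_j=\Gamma_0+\cdots+\Gamma_j$ has class $d\gamma_j$ on $X$.
\end{construction}

Constants implied by $O(\cdot)$ are always independent of $k$.

\begin{lemma}\label{lem-S}
The flag of Construction \ref{con1} is admissible. The surface $S$ is normal, the $\Gamma_i$ are $\Q$-Cartier on it, and $\sum_i\Gamma_i\sim H|_S$. On $S$ we have $C^2=O(d^2)$ and, for $1\leq j\leq\rho$,
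\begin{equation}\label{eq-int}
C\cdot\Gamma_i\geq d^2/e_j\quad(1\leq i\leq j),\qquad \Gamma_i\cdot\Theta_j=O(d^2/e_j^4)\quad(0\leq i\leq\rho).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_j\equiv g_0\cdots g_j$ modulo $\theta$, the scheme $S\cap T$ is $\sum\Gamma_i$. So $S$ is smooth at the smooth points of this curve, including $x$. It is smooth off $T$ by Bertini's theorem.

At a point of $\Gamma_i\cap\Gamma_j$ with $i<j$, the functions $Q_{j-1},g_j,\theta$ are local coordinates on $Y_{n-3}$. As the exponents $e_l$ increase, $S$ has the local equation
$$
g_jQ_{j-1}=(\text{unit})\cdot\theta^{e_j}.
$$
Thus $S$ is an ample divisor with isolated singularities on a smooth threefold, hence normal and irreducible. Near this point $g_j$ cuts out $e_j\Gamma_j$ and $Q_{j-1}$ cuts out $e_j\Gamma_i$, while $g_j$ is a parameter on $\Gamma_i$. The local intersection number is therefore $1/e_j$, and
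$$
\Gamma_i\cdot\Gamma_j=(A_i\cdot A_j\cdot H^{n-2})\,d^2/e_j\qquad(i<j).
$$
This gives the first part of \eqref{eq-int}, and the second for $i>j$. For $i\leq j$, use $\Gamma_i\cdot\Theta_j=H\cdot\Gamma_i-\sum_{l>j}\Gamma_i\cdot\Gamma_l$, where $H\cdot\Gamma_i=O(d)$ and $d\leq d^2/e_j^4$. Similarly $C^2=H\cdot C-\sum_{l\geq1}C\cdot\Gamma_l=O(d^2)$.
\end{proof}

Next comes the flag for Theorem \ref{main3}. Its notation is independent of Construction \ref{con1}.

\begin{construction}\label{con2}
Let $n\geq5$ and $e=\rho+1$. Fix a very ample $H$ and a basis $A_1,\dots,A_\rho$ of $N^1(X)_\R$ with each $A_i-\rho H$ very ample. Cut out $Y_1,\dots,Y_{n-5}$ by very general members of $|H|$ through $x$. Choose very general $z,u,v\in H^0(X,H)$ vanishing at $x$, and very general $b_i\in H^0(X,A_i)$ and $h_i\in H^0(X,A_i-\rho H)$. Consider the hypersurface of $Y_{n-5}$ obtained by clearing denominators in
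\begin{equation}\label{eq-W}
z=\sum_{i=1}^\rho u^iv^{e-i}\,\frac{h_i}{b_i}.
\end{equation}
It is smooth at $x$. Let $Y_{n-4}=W$ be its component through $x$, and put
$$
Y_{n-3}=Y_{n-5}\cap\{z=u=0\},\qquad Y_{n-2}=Z=Y_{n-5}\cap\{z=u=v=0\}.
$$
Let $Y_{n-1}=C$ be cut on $Z$ by a very general member of $|\sum A_i|$ through $x$, and $Y_n=\{x\}$. This flag is admissible. The curves $C$ and $\Gamma_i=Z\cap\{b_i=0\}$ are generic, $x\notin\Gamma_i$, and $C\equiv\sum\Gamma_i$. For $y\in\R^2_{\geq0}$ put
$$
|y|=y_1+y_2,\qquad m_i(y)=\min\{y_1/i,\ y_2/(e-i)\}.
$$
\end{construction}

Along $Z\setminus\bigcup\Gamma_i$, the fourfold $W$ is smooth and $u,v$ are coordinates normal to $Z$. Let $s$ be a section of a line bundle $L$ on $X$ that is nonzero on $W$. The lexicographically first term of its expansion in $u,v$ has the form $\operatorname{in}(s)u^{y_1}v^{y_2}$, where $y=(\nu_{n-3}(s),\nu_{n-2}(s))$ and $\operatorname{in}(s)$ is a rational section of $(L-|y|H)|_Z$.

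\begin{lemma}\label{lem-pole}
We have $\divi\operatorname{in}(s)+\sum_im_i(y)\Gamma_i\geq0$. For each $i$ there is a section $\zeta_i$ of a line bundle on $X$ with $y=(i,e-i)$ such that $\operatorname{in}(\zeta_i)$ has a simple pole along $\Gamma_i$.
\end{lemma}

\begin{proof}
Put $\zeta_i=\big(z-\sum_{j\neq i}u^jv^{e-j}h_j/b_j\big)\prod_{j\neq i}b_j$. On $W$ it equals $u^iv^{e-i}h_i\prod_{j\neq i}b_j/b_i$, which proves the second assertion.

At a general point of $\Gamma_i$, the functions $z'=\zeta_i/(h_i\prod_{j\neq i}b_j)$, $u$, $v$, $b_i$ are part of a coordinate system on $Y_{n-5}$, and \eqref{eq-W} reads $z'=u^iv^{e-i}/b_i$. Substitute this into the Taylor series of $s$. Only the powers $z'^{\,l}$ with $l\leq m_i(y)$ contribute to the coefficient of $u^{y_1}v^{y_2}$. This bounds the pole along $\Gamma_i$, and there are no poles off $\bigcup\Gamma_i$.
\end{proof}

\section{Proofs of main results}\label{sec4}

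We begin with the estimate behind Theorem \ref{main1}. For the flag of Construction \ref{con1}, set
$$
\ell_j(D)=\frac1d\operatorname{length}\Delta(D)_{(0,\dots,0,t_j)},\qquad (0,\dots,0,t_j)\in\R^{n-1}.
$$
The function $N(\cdot)\cdot\gamma_j$ is finite and convex on the big cone, so $P(\cdot)\cdot\gamma_j$ is continuous there.

\begin{lemma}\label{lem-approx}
Let $K'\subseteq\BigC(X)$ be compact and $\eta>0$. For all large $k$, and very general choices in Construction \ref{con1}, the fibers above are nonempty and
$$
|\ell_j(D)-P(D)\cdot\gamma_j|\leq\eta\qquad(D\in K',\ 1\leq j\leq\rho).
$$
\end{lemma}

\begin{proof}
Fix $j$ and write $t=t_j$.

\smallskip
\noindent\emph{Upper bound.} By \eqref{eq-translate} and Lemma \ref{lem-edge}(2), $\ell_j(D)=\ell_j(P)$ for $P=P(D)$. Let $D'\equiv P$ be effective, with $S\not\subseteq\Supp D'$ and $\nu_{n-1}(D')\leq2t$. Write $D'|_S=\sum_iu_i\Gamma_i+R$, where $R\geq0$ contains no $\Gamma_i$. Thus $u_0\leq2t$. From $R\cdot C\geq0$ we get
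$$
\sum_{i\geq1}u_i\,\Gamma_i\cdot C\leq P\cdot C-u_0C^2=O(de_j^2).
$$
By \eqref{eq-int}, $u_i=O(e_j^3/d)$ for all $i\leq j$. For $i>j$ we have $\Gamma_i\cdot\Theta_j\geq0$. Hence
$$
0\leq\nu_n(D')\leq R\cdot C\leq R\cdot\Theta_j\leq P\cdot\Theta_j-\sum_{i\leq j}u_i\,\Gamma_i\cdot\Theta_j=d\,P\cdot\gamma_j+O(d/e_j).
$$
Lemma \ref{lem-slice} now gives $\ell_j(D)\leq P\cdot\gamma_j+O(1/k)$, uniformly on $K'$.

\smallskip
\noindent\emph{Lower bound.} Given $D\in K'$, take a big $\Q$-divisor $B$ close to $D$ with $D-B$ ample. Resolve the base ideal of a high multiple of $B$, and perturb the moving part by Kodaira's lemma. This gives a smooth model $f\colon\widetilde X\to\widehat X\to X$ and $\Q$-divisors $A$ and $F$, with $A$ ample and $F$ effective, such that
$$
f^*B\sim_\Q A+F,\qquad f_*A\cdot\gamma_j>P(D)\cdot\gamma_j-\eta/2.
$$
The same data serve for all classes near $D$. So finitely many such data, chosen before $k$, cover $K'$. For each of them, the very general choices ensure that $C\not\subseteq f(\Supp F)$ and that $\widetilde X\to\widehat X$ is an isomorphism near every $\widehat\Gamma_i$. Tildes will denote strict transforms on $\widetilde X$. The push-forward of $A$ to $\widehat X$ differs from $\pi^*f_*A$ by a fixed multiple of $E$, so
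\begin{equation}\label{eq-A}
A\cdot\widetilde\Theta_j=d\,f_*A\cdot\gamma_j+O(1).
\end{equation}
As $\Delta(B)\subseteq\Delta(D)$, it suffices to bound $\ell_j(B)$ from below.

For large $k$ the divisor $A-tf^*H$ is ample. For $v\in[0,t]^\rho$ define divisors on $\widetilde S$ by
$$
M_v=(A-tf^*H)|_{\widetilde S}+\sum_{i\geq1}v_i\widetilde\Gamma_i,\qquad
G_v=(f|_{\widetilde S})^*\Big(tC+\sum_{i\geq1}(t-v_i)\Gamma_i\Big).
$$
For rational $v$ we have $M_v+G_v\sim_\Q A|_{\widetilde S}$. The conditions $M_v\cdot\widetilde\Gamma_i\geq0$ for $i\geq1$ define a rational polytope containing $0$. Choose a rational point $v$ in it that maximizes $\sum v_i$. Then $M_v$ is nef. For each $i\geq1$, either $v_i=t$ or $M_v\cdot\widetilde\Gamma_i=0$, since otherwise $v_i$ could be increased.

If $v_i=t$ for some $1\leq i\leq j$, then $M_v\cdot\widetilde C\geq t\,\Gamma_i\cdot C\geq de_j\geq dk$. Otherwise, by \eqref{eq-int} and \eqref{eq-A},
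$$
M_v\cdot\widetilde C=M_v\cdot\widetilde\Theta_j=A\cdot\widetilde\Theta_j-G_v\cdot\widetilde\Theta_j=d\,f_*A\cdot\gamma_j+O(d/e_j^2).
$$
In both cases $M_v\cdot\widetilde C\geq d(P(D)\cdot\gamma_j-\eta)$ once $k$ is large.

It remains to show that $d\,\ell_j(B)\geq M_v\cdot\widetilde C$. For rational $0<\lambda<1$, the divisor $M_{\lambda v}$ is ample. Let $m$ be large and divisible. By Serre vanishing, a nonzero section of $mM_{\lambda v}$ on $\widetilde C$ extends to $\widetilde S$, and its product with the equation of $mG_{\lambda v}$ extends to a section of $mA$ on $\widetilde X$. Multiplying by the equation of $mF$ gives $s\in H^0(X,mB)$ with $\nu(s)=(0,\dots,0,mt,\nu_n(s))$.

The ratio of two sections obtained in this way restricts, first to $S$ and then to $C\cong\widetilde C$, to the ratio of the original sections. So $\nu_n(s)$ takes at least $h^0(\widetilde C,mM_{\lambda v})$ distinct integer values. Apply Riemann--Roch, let $m\to\infty$, and then let $\lambda\to1$.
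\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\noindent$(1)\Rightarrow(2)$: This holds for every flag, by \eqref{eq-translate}.

\smallskip
\noindent$(2)\Rightarrow(1)$: By \eqref{eq-translate}, we may replace the classes in $K$ by their positive parts. We first choose constants $c,M,\tau$ that do not depend on $k$.

The $\gamma_j$, $1\leq j\leq\rho$, form a basis of $N_1(X)_\R$ in which $H^{n-1}$ has positive coordinates. So there is $c>0$ with
\begin{equation}\label{eq-c}
\max\{\xi\cdot\gamma_1,\dots,\xi\cdot\gamma_\rho,\,-\xi\cdot H^{n-1}\}\geq c\|\xi\|\qquad(\xi\in N^1(X)_\R).
\end{equation}
The subgradients of the convex function $\sigma_x$ are bounded on $K$. So there is $M$ with
\begin{equation}\label{eq-M}
\sigma_x(P')-\sigma_x(P)\geq-M\|P'-P\|\qquad(P\in K,\ P'\text{ big}).
\end{equation}
Next, there is $\tau>0$ such that the closed $\tau$-neighborhood of $K$ consists of big classes and
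\begin{equation}\label{eq-tau}
N\big(P+\tau\xi/\|\xi\|\big)\cdot\gamma_j\leq c\tau/2
\end{equation}
for all $j$, whenever $P\in K$, $\xi\neq0$, and $P+\xi$ is big and movable. On the compact subset of the interior of the movable cone, the left side vanishes for small $\tau$. For each of the finitely many other $P$, consider the functions $w\mapsto N(P+\tau w)\cdot\gamma_j/\tau$ on the unit sphere. By convexity they decrease, as $\tau\to0$, to the directional derivative. This derivative is continuous in $w$ and vanishes at the directions $\xi/\|\xi\|$ in question. The convergence is uniform by Dini's theorem, which proves \eqref{eq-tau}.

Let $K'$ be the union of the closed $\tau$-neighborhood of $K$ and the set of pseudoeffective classes $B$ with
$$
B\cdot H^{n-1}\leq2\max_{P\in K}P\cdot H^{n-1},\qquad\vol(B)\geq\min_{P\in K}\vol(P).
$$
This is a compact subset of the big cone. Take the flag given by Lemma \ref{lem-approx} for $K'$ and $\eta=c\tau/8$, with $k$ so large that $d>M/c$.

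Suppose that $P\in K$ and that $\Delta(D')$ is a translate of $\Delta(P)$. Put $P'=P(D')$, and assume that $\xi=P'-P$ is a nonzero class. The bodies $\Delta(P')$ and $\Delta(P)$ are translates, so $\vol(P')=\vol(P)$. By Lemma \ref{lem-edge}(2), $\ell_j(P')=\ell_j(P)$ for all $j$, and
\begin{equation}\label{eq-exact}
d\,\xi\cdot H^{n-1}=\sigma_x(P')-\sigma_x(P).
\end{equation}
Multiplicity is bounded by degree, so the right side is at most $P'\cdot H^{n-1}$. Hence $P'\cdot H^{n-1}\leq2P\cdot H^{n-1}$, and $P'\in K'$. By \eqref{eq-M} and \eqref{eq-exact}, $-\xi\cdot H^{n-1}<c\|\xi\|$. So \eqref{eq-c} gives an index $j$ with $\xi\cdot\gamma_j\geq c\|\xi\|$.

Put $B=P'$ if $\|\xi\|\geq\tau$, and $B=P+\tau\xi/\|\xi\|$ otherwise. Then $B\in K'$, and $P(B)\cdot\gamma_j\geq P\cdot\gamma_j+c\tau/2$, using \eqref{eq-tau} in the second case. Lemma \ref{lem-approx} yields $\ell_j(B)>\ell_j(P)$. Now $P'=(1-\lambda)P+\lambda B$ with $0<\lambda\leq1$, so $\Delta(P')\supseteq(1-\lambda)\Delta(P)+\lambda\Delta(B)$. Therefore
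$$
\ell_j(P')\geq(1-\lambda)\ell_j(P)+\lambda\ell_j(B)>\ell_j(P),
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
Let $G_1,\dots,G_r$ be the components of $N_x(D)$, and let $G_{r+1},\dots,G_s$ be the other prime divisors through $x$ in $\bp(P(D))$. If $P(D')\equiv P(D)$, then by \eqref{eq-supp}
$$
N_x(D')-N_x(D)=\sum_{i=1}^sb_iG_i,\qquad b_i\geq0\text{ for }i>r.
$$
In that case \eqref{eq-translate} gives, for every flag centered at $x$,
\begin{equation}\label{eq-b}
\Delta(D')=\Delta(D)+\sum_ib_i\,\nu(G_i),\qquad 0\neq\nu(G_i)\in\R^n_{\geq0}.
\end{equation}
This proves $(1)\Rightarrow(2)$ for any $\mathcal F$. We now choose $\mathcal F$ so that $(2)\Rightarrow(1)$.

For each $i$, take a log resolution of $G_i$ and a point over $x$ on its strict transform. Cutting the strict transform by general very ample divisors through this point gives a proper flag $Y^{(i)}_\bullet$. For this flag the translation in \eqref{eq-b} has first coordinate $b_i$.

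If $r=0$, take the flag of Theorem \ref{main1}. If $r=1$, add $Y^{(1)}_\bullet$, which forces $b_1=0$. In both cases (2) implies $P(D')\equiv P(D)$, all $b_i$ are nonnegative, and they vanish by \eqref{eq-b}.

Let $r\geq2$, and let $w_i>0$ be the sum of the coordinates of $\nu(G_i)$ for $Y^{(2)}_\bullet$. There is a smooth model $f\colon\widetilde X\to X$ with a prime divisor $F$ over $x$ such that
\begin{equation}\label{eq-F}
\ord_F(G_1)/w_1>\ord_F(G_i)/w_i\qquad(i>1).
\end{equation}
Indeed, on a log resolution of $\sum G_i$ and of the ideal of $x$, pick a divisor over $x$ that meets the strict transform of $G_1$. Blow up a component of the intersection, and repeat with the new exceptional divisor. Each step raises the order of $G_1$ by one and keeps the orders of the other $G_i$.

Let $\mathcal F$ consist of $Y^{(2)}_\bullet,\dots,Y^{(r)}_\bullet$ and the flag that Theorem \ref{main1} provides for $f^*D$ at a general point of $F$. The last flag is proper over $X$: its curve is generic, so it is not contained in $\bp(f^*H)$, which contains the exceptional locus. For this flag $\nu(G_i)=\ord_F(G_i)\nu(F)$.

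Assume (2). Then $P(f^*D')\equiv P(f^*D)$, and pushing forward gives $P(D')\equiv P(D)$. By \eqref{eq-b},
$$
b_2=\cdots=b_r=0,\qquad\sum_ib_iw_i=0,\qquad\sum_ib_i\ord_F(G_i)=0.
$$
Eliminating $b_1$ and using \eqref{eq-F}, we get $b_i=0$ for $i>r$, and then $b_1=0$.
\end{proof}

We turn to Theorem \ref{main3}, with the flag and notation of Construction \ref{con2}. For a big divisor $B$ and $y\in\R^2_{\geq0}$, let $a_B(y)$ be the area of the planar fiber $\Delta(B)_{(0,\dots,0,y_1,y_2)}$. Multiplication by powers of $u$ and $v$ shows that, for small $y$,
\begin{equation}\label{eq-lower}
a_B(y)\geq a_{B-|y|H}(0)>0.
\end{equation}
By the Brunn--Minkowski inequality, $\sqrt{a_B(y)}$ is concave in $(B,y)$ where the fiber is nonempty. Let $R_i(y)$ be the class of the effective divisor
$$
m_i(y)\divi\zeta_i+\big(y_1-i\,m_i(y)\big)\divi u+\big(y_2-(e-i)m_i(y)\big)\divi v.
$$
It is continuous and homogeneous of degree one in $y$.

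\begin{lemma}\label{lem-area}
Let $B$ be big, let $y',y''\in\R^2_{>0}$ be small, and put $y=(y'+y'')/2$ and $\delta=m_i(y)-\frac12(m_i(y')+m_i(y''))\geq0$. Then
$$
a_B(y)\geq\bigg(\frac{\sqrt{a_B(y')}+\sqrt{a_B(y'')}}2\bigg)^2+\delta\mu,\qquad
\mu=\min_{w\in\{y,y',y''\}}P(B-R_i(w))\cdot\Gamma_i.
$$
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $y',y''$ are rational and that $B$ is a sufficiently divisible Cartier divisor. Fix a general point $p\in\Gamma_i$. Besides $(\nu_{n-3},\dots,\nu_n)$, consider a second valuation $\omega$ on $W$. It has the same first two coordinates, followed by the value of $\operatorname{in}(s)$ for the flag $Z\supseteq\Gamma_i\supseteq\{p\}$. Let $V_m$ be the image of $H^0(X,mB)$ in $H^0(W,mB)$, and let $\Omega\subseteq\R^4$ be the Okounkov body of $V_\bullet$ for $\omega$.

We claim that the fiber $\Omega_w$ has area $a_B(w)$ for small $w\in\R^2_{>0}$. Both valuations have value group $\Z^4$ and one-dimensional graded pieces. They refine the same rank two valuation, so on $V_m$ they take equally many values over each point of $\Z^2$. Since $W\not\subseteq\bp(B)$, both graded value semigroups generate $\Z^5$. For such a semigroup, the counting measure of the degree $m$ values, scaled by $1/m$ and divided by $m^4$, converges to Lebesgue measure on the body (see \cite{KK} and \cite[Section 1]{Bou}). The body for the first valuation is a face of $\Delta(B)$ by Lemma \ref{lem-slice}. So the two fiber areas agree almost everywhere, and the claim follows by continuity.

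Let $w\in\{y,y',y''\}$. By Lemma \ref{lem-pole}, $\Omega_w$ lies in the half-plane $\omega_3\geq-m_i(w)$. Add to the divisor defining $R_i(w)$ the effective divisors $\Q$-linearly equivalent to $B-R_i(w)$ that do not contain $\Gamma_i$. This shows that $\Omega_w$ meets the boundary line in a segment of length at least $\vol_{X|\Gamma_i}(B-R_i(w))$, which is at least $\mu$ by Lemma \ref{lem-vol}.

Now $\Omega_y$ contains $\frac12(\Omega_{y'}+\Omega_{y''})$. The latter set lies in $\omega_3\geq-m_i(y)+\delta$, and it has a segment of length $\mu$ on the boundary line of this half-plane. Hence $\Omega_y$ also contains a parallelogram of area $\delta\mu$ in the strip $-m_i(y)\leq\omega_3\leq-m_i(y)+\delta$. The Brunn--Minkowski inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $D$ be ample, and suppose that $D'$ is big with $\Delta(D')$ a translate of $\Delta(D)$. Put $P'=P(D')$. By Lemma \ref{lem-edge}(2), $a_{D'}=a_D$ and
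\begin{equation}\label{eq-C}
(P'-D)\cdot C=\sigma_x(P')\geq0.
\end{equation}

For small $y$, the divisor $D_y=(D-|y|H)|_Z+\sum m_i(y)\Gamma_i$ is ample. The bound in Lemma \ref{lem-pole} extends to effective $\R$-divisors, because the $m_i$ are superadditive. Together with Lemma \ref{lem-slice}, it shows that the fiber of $\Delta(D)$ over $y$ lies in the body of $D_y$ for the flag $Z\supseteq C\supseteq\{x\}$. With \eqref{eq-lower} we obtain
$$
\tfrac12(D-|y|H)^2\cdot Z\leq a_D(y)\leq\tfrac12D_y^2.
$$
Since $\sqrt{a_D}$ is concave, the limit
$$
\phi(y)=|y|\,D\cdot H\cdot Z+\lim_{\eps\to0+}\frac{a_D(\eps y)-a_D(0)}{\eps}
$$
exists and is concave on $\R^2_{\geq0}$. The two bounds give
\begin{equation}\label{eq-phi}
0\leq\phi\leq\sum_i(D\cdot\Gamma_i)\,m_i.
\end{equation}

Let $B$ be $D$ or $D'$. Apply Lemma \ref{lem-area} to $\eps y',\eps y''$ and compare the terms of first order in $\eps$. This shows that $\phi-(P(B)\cdot\Gamma_i)m_i$ is concave on $\R^2_{>0}$ for each $i$. The function $m_i$ is locally linear except on the ray through $(i,e-i)$, and these rays are distinct. Hence
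$$
\psi_B=\phi-\sum_i(P(B)\cdot\Gamma_i)\,m_i
$$
is locally concave, and so concave, on the segment $|y|=1$.

By \eqref{eq-phi}, $\psi_D$ is nonpositive and vanishes at both endpoints, so $\psi_D=0$. Therefore $\psi_{D'}=\sum_i((D-P')\cdot\Gamma_i)m_i$, and its concavity forces $(D-P')\cdot\Gamma_i\geq0$ for all $i$. The sum of these numbers is $(D-P')\cdot C$, which is nonpositive by \eqref{eq-C}. So they all vanish. The $\Gamma_i$ span $N_1(X)_\R$, and thus $P'\equiv D$.
\end{proof}

The following examples justify the optimality claims in the introduction.

\begin{example}\label{ex-r}
Take $r+1$ lines through a point $o\in\mathbb P^2$, and blow up $r+2$ points other than $o$ on each. The strict transforms $C_0,\dots,C_r$ on the resulting surface $X_0$ have a negative definite intersection matrix. Adding a suitable positive combination of them to an ample divisor gives a nef and big $\Q$-divisor $P_0$ orthogonal to all $C_i$.

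On $X=X_0\times\mathbb P^{n-2}$, let $P$ be the sum of the pull-backs of $P_0$ and of a hyperplane. Put $G_i=C_i\times\mathbb P^{n-2}$, and choose $x$ over $o$. For $a_i\geq0$, the divisor $P+\sum a_iG_i$ has positive part $P$, by the K\"unneth formula. Put $D=P+G_1+\cdots+G_r$.

The local equations of the $G_i$ are pairwise independent elements of a two-dimensional vector space. So any flag valuation takes the same value on all of them, with at most one exception. Given $r-1$ flags centered at $x$, there are therefore indices $i\neq j$, with $i\geq1$, such that $\nu(G_i)=\nu(G_j)$ for each flag. Then $D'=D-G_i+G_j$ has the same bodies as $D$, but $D'\not\equiv_xD$.
\end{example}

\begin{example}\label{ex-surface}
Let $X$ be a surface with $\rho\geq3$ and no negative curves, such as the square of an elliptic curve. Let $D$ be an ample class that lies on no rational hyperplane. Take $\rho-1$ proper flags, whose curves $\widetilde C_i$ map to curves $C_i\subseteq X$. By the Hodge index theorem there is a rational class $w$ with $w^2<0$ and $w\cdot C_i=0$ for all $i$. Reflection in $w$ sends $D$ to an ample class $D'\neq D$ with $D'^2=D^2$ and $D'\cdot C_i=D\cdot C_i$.

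As long as $f^*D-t\widetilde C_i$ is pseudoeffective, its Zariski decomposition is $f^*(D-tC_i)+t(f^*C_i-\widetilde C_i)$. By the description of Okounkov polygons in \cite[Theorem 6.4]{LM}, the $i$-th body depends on $D$ only through $D^2$ and $D\cdot C_i$. So the $\rho-1$ flags do not separate $D$ from $D'$.
\end{example}

\section{Extension to pseudoeffective divisors}\label{sec5}

For a pseudoeffective divisor $D$, the \emph{limiting Okounkov body} of \cite{CHPW} is $\oklim(D)=\bigcap_{\eps>0}\Delta(D+\eps A)$, where $A$ is ample on the model carrying the flag. It is the fiber over $D$ of the closed cone from Section \ref{sec3}. Passing to the limit shows that \eqref{eq-translate} holds for limiting bodies.

\begin{theorem}\label{main4}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and Picard number $\rho$, and let $x\in X$. There are $\rho$ admissible flags on $X$ centered at $x$ such that, for all pseudoeffective divisors $D,D'$, the following are equivalent:
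\begin{enumerate}
\item $P(D')\equiv P(D)$.
\item For each of these flags, $\oklim(D')$ is a translate of $\oklim(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a very ample $H$, and a basis $A_1,\dots,A_\rho$ of very ample divisors, scaled so that they have the same degree $\delta=A_i\cdot H^{n-1}$. Cut out the $i$-th flag by $n-2$ members of $|H|$ and one member of $|A_i|$, all very general through $x$. The curves $C_i$ of these flags are generic and form a basis of $N_1(X)_\R$.

\smallskip
\noindent$(1)\Rightarrow(2)$: This is \eqref{eq-translate} for limiting bodies.

\smallskip
\noindent$(2)\Rightarrow(1)$: Put $P=P(D)$ and $P'=P(D')$. For the $i$-th flag, the bodies $\Delta(D+\eps H)$ meet the last axis in nested segments of lengths $P(\pi^*(D+\eps H))\cdot\widehat C_i$. By \eqref{eq-blowup}, their intersection has length $P\cdot C_i-\sigma_x(P)$. As in Lemma \ref{lem-edge}(2), it follows that
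$$
(P'-P)\cdot C_i=s\quad\text{for all }i,\qquad\text{where }s=\sigma_x(P')-\sigma_x(P).
$$
Since $H\cdot C_i=\delta$ for all $i$, we get $P'\equiv P+(s/\delta)H$. By symmetry we may assume $s\geq0$. Adding a nef class does not increase $\sigma_x$, so $s\leq0$. Hence $P'\equiv P$.
\end{proof}

Here the flags on $X$ cannot be replaced by infinitesimal flags, even by all of them.

\begin{example}
Let $X$ be the square of an elliptic curve, and let $D\neq0$ be a nef class with $D^2=0$ that spans an irrational ray. By the Hodge index theorem, $D$ has positive degree on every curve. Let $\widetilde X\supseteq F\supseteq\{p\}$ be an infinitesimal flag on a model $f\colon\widetilde X\to X$.

Suppose that $f^*D-tF$ is pseudoeffective for some $t\geq0$, with Zariski decomposition $P+N$. Intersecting with $f^*D$ gives $P\cdot f^*D=N\cdot f^*D=0$. So $P\equiv cf^*D$ for some $c$, and $N$ is exceptional. Pushing forward gives $c=1$. Then $N+tF\equiv0$, and $t=0$.

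Thus $\oklim(D)$ lies on the second axis. For $A$ ample on $\widetilde X$, the body $\Delta(f^*D+\eps A)$ meets this axis in $[0,\eps A\cdot F]$. Hence $\oklim(D)=\{0\}$ for every infinitesimal flag. The same holds for $2D$, although $2D\not\equiv_xD$. So the implication $(4)\Rightarrow(1)$ of \cite[Theorem 5.2]{CPW} fails for pseudoeffective $\R$-divisors. This does not affect the results of \cite{CPW} on big divisors.
\end{example}

\begin{thebibliography}{ELMNP2}

\bibitem[BMMS]{BMMS} H. Blum, G. Malara, G. Merz and J. Szpond, \emph{Notes on local positivity and Newton--Okounkov bodies}, in Extended Abstracts February 2016, Trends Math., Birkh\"auser, 2018.

\bibitem[B]{Bou} S. Boucksom, \emph{Corps d'Okounkov}, Ast\'erisque \textbf{361} (2014), Exp. 1059, 1--41.

\bibitem[CHPW]{CHPW} S. Choi, Y. Hyun, J. Park and J. Won, \emph{Okounkov bodies associated to pseudoeffective divisors}, J. London Math. Soc. \textbf{97} (2018), 170--195.

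\bibitem[CPW1]{CPW} S. Choi, J. Park and J. Won, \emph{Local numerical equivalences and Okounkov bodies in higher dimensions}, Michigan Math. J. \textbf{71} (2022), 347--372. Statements are cited from arXiv:1808.02226.

\bibitem[CPW2]{CPW2} S. Choi, J. Park and J. Won, \emph{Okounkov bodies associated to pseudoeffective divisors II}, Taiwanese J. Math. \textbf{21} (2017), 601--620.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[ELMNP1]{ELMNP1} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[ELMNP2]{ELMNP2} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

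\bibitem[J]{Jow} S.-Y. Jow, \emph{Okounkov bodies and restricted volumes along very general curves}, Adv. Math. \textbf{223} (2010), 1356--1371.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[M]{Mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem[MNR]{MNR} J. J. Moyano-Fern\'andez, M. Nickel and J. Ro\'e, \emph{Newton--Okounkov bodies and Picard numbers on surfaces}, Publ. Mat. \textbf{69} (2025), 3--25.

\bibitem[N]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

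\bibitem[P]{Pok} P. Pokora, \emph{Numerical and enumerative results on Okounkov bodies}, arXiv:1504.06849.

\bibitem[R]{Roe} J. Ro\'e, \emph{Local positivity in terms of Newton--Okounkov bodies}, Adv. Math. \textbf{301} (2016), 486--498.

\bibitem[W]{Wil} R. Wilms, \emph{On the additivity of Newton--Okounkov bodies}, arXiv:2207.09229.

\bibitem[Y]{Yu} Y. Yu, \emph{Newton--Okounkov polygons determine the Picard number}, arXiv:2612.43814.

\end{thebibliography}

\end{document}
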